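\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{qst}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Finitely generated modules with extending quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 The Osofsky--Smith theorem says that a cyclic module has finite Goldie
dimension if all its cyclic subquotients are extending (CS) modules.
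 We show that the assumption is only needed for the quotients:
a finitely generated module all of whose quotients are extending is
a finite direct sum of uniform modules.
 This answers a question left open by Osofsky and Smith in 1991.
 In particular, every finitely generated injective right module over
a right hereditary ring is a finite direct sum of indecomposables.
 The theorem holds in any upper continuous modular lattice with
a compact greatest element, hence in any Grothendieck category.
 For modules, it suffices to consider the quotients by pure submodules.
 We deduce that every finitely generated completely pure-injective module
has a semiperfect endomorphism ring, which was known for finitely
presented modules.
 An example shows that a countably generated module with extending
quotients need not have an indecomposable decomposition.
\end{abstract}

\maketitle

\tableofcontents

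\section*{Introduction}

 A module is called \emph{extending}, or a \emph{CS module}, if each of
its submodules is essential in a direct summand.
 Injective, quasi-injective, semisimple, and uniform modules are
extending.
 An extending module has \emph{finite Goldie dimension}, i.~e., contains
no infinite direct sum of nonzero submodules, if and only if it is
a finite direct sum of uniform modules.

 By a classical theorem of Osofsky~\cite{Os}, a ring over which all
cyclic right modules are injective is semisimple Artinian.
 The main step of the proof is to show that such a ring has finite
Goldie dimension.
 Osofsky and Smith~\cite{OS} found the module-theoretic statement behind
this step: a cyclic module $M$ has finite Goldie dimension provided that
all the quotients of \emph{all the cyclic submodules} of $M$ are
extending.
 The same is true with ``finitely generated'' in place of ``cyclic''.
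 Many applications of this theorem are collected in the book~\cite{DHSW}.

 The assumption on the submodules is harmless when a condition is imposed
on all the cyclic modules over a ring at once.
 For an individual module it is a serious restriction.
 For example, over a right hereditary ring all the quotients of
an injective right module are injective, while its cyclic submodules
need not be extending.
 Thus the paper~\cite{OS} left the following question open, even for
cyclic modules all of whose quotients are injective.

\begin{qst} \label{main-question}
 Let $M$ be a finitely generated module over an associative ring.
 Assume that all the quotient modules of $M$ are extending.
 Does $M$ have finite Goldie dimension?
\end{qst}

 The aim of this paper is to show that the answer is positive
(Corollary~\ref{module-cor}).
 No restriction on the ring and no additional set-theoretic assumption
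is needed.

\smallskip

 Let us describe the closest earlier results known to us.
 One line of work assumes the module to be finitely presented.
 A module is \emph{completely pure-injective} if all its quotients by
pure submodules are pure-injective.
 G\'omez Pardo, Dung, and Wisbauer~\cite{GDW} proved that if
the endomorphism ring of a finitely presented completely pure-injective
module is von~Neumann regular, then it is semisimple.
 G\'omez Pardo and Guil Asensio~\cite{GG1} obtained an indecomposable
decomposition of such modules without the regularity assumption.

 Another line of work uses counting arguments.
 Starting from an infinite independent family of submodules in
an essentially finitely generated quasi-continuous module,
the paper~\cite{GG2} produces a larger independent family in a quotient,
under a uniqueness condition on essential closures.
 Dinh, Guil Asensio, and L\'opez-Permouth~\cite{DGL} proved that a right
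hereditary ring with a finitely generated injective hull is right
Artinian, and that \emph{countably presented} injective right modules
over a right hereditary ring are direct sums of uniform modules.

 The Osofsky--Smith theorem has also been generalized to modules whose
closed submodules are cyclic~\cite{Du}, to Grothendieck
categories~\cite{CNT}, and to compactly generated modular
lattices~\cite{Al}.
 These generalizations keep an assumption on subquotients.

\smallskip

 We prove our theorem for upper continuous modular lattices, with no
assumption of compact generation (Theorem~\ref{lattice-theorem}).
 One consequence is that a finitely generated injective right module over
a right hereditary ring is a finite direct sum of indecomposables,
however many relations it has (Corollary~\ref{hereditary-cor}).
 For modules, only the quotients by \emph{pure} submodules have to be
extending (Theorem~\ref{pure-theorem}).
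 This allows us to replace ``finitely presented'' by ``finitely
generated'' in the above results on completely pure-injective modules
(Theorem~\ref{pure-injective-theorem}).
 One cannot go on to countably generated modules: in
Section~\ref{example-secn} we construct a countably generated module
whose quotients are all quasi-injective, but which is not a direct sum
of indecomposables.

 As in~\cite{Os,OS}, the basic observation is that, in a finitely
generated extending module, a submodule which is not finitely generated
has a proper essential extension.
 What is new is the way in which it is used.
 If $M$ has infinite Goldie dimension, then it contains an infinitely
branching tree of direct summands $P_s$ with no terminal vertices.
 We enlarge certain submodules $K_s\subset P_s$ by transfinite recursion,
at all the vertices simultaneously.
 The enlargements just made at the infinitely many children of a vertex
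make a further enlargement possible at the vertex itself.
 At a limit ordinal, a further enlargement is possible because the union
of a strictly increasing chain is not finitely generated.
 So the recursion never terminates, which is absurd.

\section{Preliminaries on Modular Lattices}

 Rings are associative and unital, and modules are right modules unless
otherwise mentioned.
 A general reference for this section is~\cite[Chapter~III]{St}.

 By a \emph{lattice} we mean a complete, modular, upper continuous
lattice~$\cL$.
 We use module-theoretic notation: the order is denoted by~$\subset$,
the joins by $+$ and~$\sum$, the meets by~$\cap$, the least element
by~$0$, and the greatest element by~$M$.
 Modularity means that
$$
 (A+B)\cap C=A+(B\cap C) \qquad\text{whenever $A\subset C$},
$$
and upper continuity means that $A\cap\sum_iB_i=\sum_i(A\cap B_i)$ for
every directed family~$(B_i)$.
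 The submodules of a module form a lattice in this sense, and so do
the subobjects of an object in a Grothendieck category.
 The reader may take $\cL$ to be the lattice of submodules of
a module~$M$ throughout.

 Given two elements $A\subset B$, we denote by $B/A$ the interval
$\{X\in\cL\mid A\subset X\subset B\}$.
 It is again a lattice, so all the definitions below apply to it.
 An element $B$ is said to have some property if the lattice $B/0$ has it.
 For any $A$, $B\in\cL$, modularity provides an isomorphism of lattices
\begin{equation} \label{interval-iso}
 B/(A\cap B)\,\cong\,(A+B)/A, \qquad X\longmapsto A+X.
\end{equation}

 A family of elements $(P_n)$ is \emph{independent} if
$P_m\cap\sum_{n\ne m}P_n=0$ for every~$m$.
 In this case its join is denoted by $\bigoplus_nP_n$.
 By upper continuity, independence can be checked on finite subfamilies.
 An element $A$ is a \emph{direct summand} of $M$ if $M=A\oplus B$ for
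some~$B$; then $A/0\cong M/B$ by~\eqref{interval-iso}.
 It follows from the modular law that $M=A\oplus B$ and $A=A'\oplus A''$
imply $M=A'\oplus A''\oplus B$, and that a direct summand of $M$
contained in an element $C$ is a direct summand of~$C$.

\begin{lem} \label{componentwise}
 Let $(P_n)_{n\ge0}$ be an independent family, and let
$A_n$, $B_n\subset P_n$.
 Then
$$\textstyle
 \bigl(\bigoplus_nA_n\bigr)\cap\bigl(\bigoplus_nB_n\bigr)
 =\bigoplus_n(A_n\cap B_n).
$$
 In particular, $\bigl(\bigoplus_nA_n\bigr)\cap P_m=A_m$ for every~$m$.
\end{lem}

\begin{proof}
 Upper continuity and induction reduce the question to a family of two
elements $P_0$ and~$P_1$.
 Put $C_n=A_n\cap B_n$.
 By~\eqref{interval-iso}, we have $(A_0+P_1)\cap(B_0+P_1)=C_0+P_1$ and
$(P_0+A_1)\cap(P_0+B_1)=P_0+C_1$.
 Hence $(A_0+A_1)\cap(B_0+B_1)$ is contained in
$(C_0+P_1)\cap(P_0+C_1)=C_0+C_1$.
 The opposite inclusion is obvious.
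\end{proof}

 The lattice $\cL$ is \emph{finitely generated} if $M$ is a compact
element, that is, every directed family with the join $M$ contains~$M$.
 For submodule lattices this agrees with the usual notion.
 If $M$ is finitely generated, then so are all the intervals $M/A$, and
consequently all the direct summands of~$M$.

 An element $A$ is \emph{essential} in an element $B\supset A$ if
$X\cap A\ne0$ for all $0\ne X\subset B$.
 A nonzero element $B$ is \emph{uniform} if every nonzero $A\subset B$ is
essential in~$B$.
 A lattice has \emph{finite Goldie dimension} if it contains no infinite
independent family of nonzero elements, and \emph{infinite Goldie
dimension} otherwise.
 It is \emph{extending} if every element is essential in a direct summand
of~$M$.
 The following facts are well known.

\begin{lem} \label{extending-basics}
 Let $M$ be extending. \par
\textup{(a)} Every direct summand of $M$ is extending. \par
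\textup{(b)} If $M$ has finite Goldie dimension, then it is a finite
direct sum of uniform elements.
\end{lem}

\begin{proof}
 Part~(a): let $M=A\oplus B$ and $C\subset A$.
 Choose a direct summand $E$ of $M$ in which $C+B$ is essential.
 Then $E=(E\cap A)\oplus B$, so $E\cap A$ is a direct summand of $M$,
and therefore of~$A$.
 If $X\subset E\cap A$ and $X\cap C=0$, then
$X\cap(C+B)=X\cap A\cap(C+B)=X\cap C=0$, hence $X=0$.
 Thus $C$ is essential in $E\cap A$.

 Part~(b): an element which is not a finite direct sum of indecomposables
is a direct sum of two nonzero elements, one of which is again not
a finite direct sum of indecomposables.
 Repeating this, one gets an infinite independent family of nonzero
elements.
 So $M$ is a finite direct sum of indecomposable elements.
 These are extending by part~(a), hence uniform.
\end{proof}

 The next lemma is the form in which we use the observation
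from~\cite{Os,OS} mentioned in the introduction.

\begin{lem} \label{closure-lemma}
 Let $P/A$ be a finitely generated extending interval, and let
$X$, $Y\in P/A$ be two elements with $X\cap Y=A$.
 Assume that $X/A$ is not finitely generated.
 Then $(X+Y)/X$ is not essential in $P/X$.
\end{lem}

\begin{proof}
 Let $Z/A$ be a direct summand of $P/A$ in which $X/A$ is essential.
 Then $Z/A$ is finitely generated, so $Z\ne X$.
 Since $(Z\cap Y)\cap X=A$ and $X/A$ is essential in $Z/A$, we have
$Z\cap Y=A$.
 By the modular law, $Z\cap(X+Y)=X+(Z\cap Y)=X$.
 So $Z/X$ is nonzero and has zero intersection with $(X+Y)/X$.
\end{proof}

\section{Trees of Direct Summands}

 In this section we show that an extending lattice of infinite Goldie
dimension contains a tree of direct summands.
 No finite generation is needed for this.

\begin{lem} \label{halving}
 Let $P$ be an extending element of infinite Goldie dimension.
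 Then $P=A\oplus B$, where both $A$ and $B$ are extending elements of
infinite Goldie dimension.
\end{lem}

\begin{proof}
 Choose an independent family $(X_n)_{n\ge0}$ of nonzero elements
contained in~$P$.
 Put $X=\bigoplus_nX_{2n}$ and $Y=\bigoplus_nX_{2n+1}$; so $X\cap Y=0$.
 Let $P=A\oplus B$ be a decomposition such that $X$ is essential in~$A$.
 Then $A$ has infinite Goldie dimension and $A\cap Y=0$.
 By~\eqref{interval-iso}, we have $Y/0\cong(A+Y)/A$ and $P/A\cong B/0$.
 Hence $B$ has infinite Goldie dimension, too.
 Both summands are extending by Lemma~\ref{extending-basics}(a).
\end{proof}

 Denote by $S$ the set of all finite sequences of nonnegative integers,
including the empty sequence~$\varnothing$.
 For $s\in S$ and $n\ge0$, we write $sn$ for the sequence obtained by
appending $n$ to~$s$.

\begin{prop} \label{tree-prop}
 Let $M$ be extending of infinite Goldie dimension.
 Then there exist direct summands $P_s$ of $M$ and elements
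$T_s\subset P_s$, indexed by $s\in S$, such that $P_\varnothing=M$ and
the following conditions hold for every $s\in S$:
\begin{enumerate}
\item $(P_{sn})_{n\ge0}$ is an independent family of elements contained
in~$P_s$;
\item $P_{s0}\oplus\dotsb\oplus P_{sn}$ is a direct summand of $P_s$ for
every $n\ge0$;
\item $T_s\ne0$ and $T_s\cap\bigoplus_{n\ge0}P_{sn}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
 We proceed by induction on the length of~$s$, keeping all the elements
$P_s$ extending of infinite Goldie dimension.
 Given $P_s$, apply Lemma~\ref{halving} repeatedly to obtain
decompositions
$$
 P_s=T_s\oplus Q_0, \qquad Q_n=P_{sn}\oplus Q_{n+1}, \quad n\ge0,
$$
in which all the summands are extending of infinite Goldie dimension.
 Then $P_s=T_s\oplus P_{s0}\oplus\dotsb\oplus P_{sn}\oplus Q_{n+1}$ for
every~$n$.
 This proves~(2), while (1) and~(3) follow by upper continuity.
\end{proof}

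\section{Compatible Families} \label{families-secn}

 Throughout this section, $M$ is finitely generated, and $P_s$ and $T_s$
are fixed elements satisfying the conclusions of
Proposition~\ref{tree-prop}.
 Notice that the interval $P_s/A$ is finitely generated for every
$A\subset P_s$.
 We put
$$\textstyle
 N_s=\bigoplus_{n\ge0}P_{sn}\,\subset\,P_s.
$$

 To a family of elements $L=(L_s\subset P_s)_{s\in S}$ we assign
the elements
\begin{equation} \label{K-and-H}
 \textstyle
 K_s=L_s+N_s\,\subset\,P_s \qquad\text{and}\qquad
 H_s=\bigoplus_{n\ge0}K_{sn}\,\subset\,N_s.
\end{equation}
 When the family is denoted by $L'$ or $L^\alpha$, these elements are
denoted by $K'_s$, $H'_s$ or $K^\alpha_s$, $H^\alpha_s$, respectively.
 We say that the family $L$ is \emph{compatible} if
$$
 L_s\cap N_s=H_s \qquad\text{for all $s\in S$}.
$$
 In the case of modules, compatibility means that there are natural short
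exact sequences
\begin{equation} \label{sequences}
 0\rarrow\bigoplus\nolimits_{n\ge0}P_{sn}/K_{sn}\rarrow P_s/L_s
 \rarrow P_s/K_s\rarrow0.
\end{equation}
 A compatible family is called \emph{inessential} if, for \emph{every}
$s\in S$, the element $K_s/L_s$ is not essential in $P_s/L_s$.
 In other words, none of the monomorphisms in~\eqref{sequences} is
essential.

 Given two compatible families, we write $L<L'$ if $L_s\subset L'_s$ and
$K_s\ne K'_s$ for every $s\in S$.
 Then $K_s\varsubsetneq K'_s$ for all~$s$, so this relation is transitive.

\begin{lem} \label{initial-family}
 The family $L^0_s=\bigoplus_{n\ge0}N_{sn}$ is compatible and
inessential, and one has $K^0_s=N_s$.
\end{lem}

\begin{proof}
 Since $L^0_s\subset N_s$, we have $K^0_s=N_s$ for all $s\in S$.
 Therefore, $H^0_s=L^0_s=L^0_s\cap N_s$.
 By Proposition~\ref{tree-prop}\,(3), the element $L^0_s+T_s$ is strictly
greater than $L^0_s$, and
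$(L^0_s+T_s)\cap N_s=L^0_s+(T_s\cap N_s)=L^0_s$.
\end{proof}

 The next two propositions are the successor step and the limit step of
our recursion.
 In the first one, the family is enlarged at a vertex~$s$ as far as
the inessentiality at~$s$ allows, and the inessentiality is then
restored by the enlargements made at the vertices~$sn$.

\begin{prop} \label{successor-step}
 Let $L$ be an inessential compatible family.
 Assume that $P_s/L_s$ is extending for every $s\in S$.
 Then there exists an inessential compatible family $L'$ such that $L<L'$.
\end{prop}

\begin{proof}
 For every $s\in S$, choose a decomposition
\begin{equation} \label{E-F}
 P_s/L_s=E_s/L_s\oplus F_s/L_s
\end{equation}
such that $K_s/L_s$ is essential in $E_s/L_s$.
 Since $L$ is inessential, we have $E_s\ne P_s$.
 Since $N_s\subset K_s\subset E_s$, we have
\begin{equation} \label{F-cap-N}
 F_s\cap N_s=F_s\cap E_s\cap N_s=L_s\cap N_s=H_s.
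\end{equation}

 Put $K'_s=F_s+N_s=F_s+K_s$.
 Then $E_s+K'_s=P_s$, and the modular law gives
$E_s\cap K'_s=K_s+(E_s\cap F_s)=K_s$.
 Thus
\begin{equation} \label{E-K-prime}
 P_s/K_s=E_s/K_s\oplus K'_s/K_s,
\end{equation}
and $K'_s\ne K_s$ because $E_s\ne P_s$.
 Having defined $K'_s$ for all $s\in S$, put
$$\textstyle
 H'_s=\bigoplus_{n\ge0}K'_{sn} \qquad\text{and}\qquad L'_s=F_s+H'_s.
$$
 Here $H_s\subset H'_s\subset N_s$.
 Hence $L'_s+N_s=K'_s$, so our notation agrees with~\eqref{K-and-H}.
 By the modular law and~\eqref{F-cap-N},
$$
 L'_s\cap N_s=H'_s+(F_s\cap N_s)=H'_s.
$$
 So the family $L'$ is compatible.
 As $L_s\subset F_s\subset L'_s$, we have $L<L'$.

 It remains to show that $L'$ is inessential.
 Fix $s\in S$ and put $U_s=\bigoplus_{n\ge0}E_{sn}$.
 The decompositions~\eqref{E-K-prime} at the vertices~$sn$, together
with Lemma~\ref{componentwise}, show that
$$
 N_s/H_s=H'_s/H_s\oplus U_s/H_s.
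$$
 The interval $H'_s/H_s$ is not finitely generated.
 Indeed, $H'_s$ is the join of the chain of elements
$\bigoplus_{n<m}K'_{sn}\oplus\bigoplus_{n\ge m}K_{sn}$, \,$m\ge0$,
which is strictly increasing by Lemma~\ref{componentwise}, because
$K'_{sn}\ne K_{sn}$ for all~$n$.

 By~\eqref{interval-iso} and~\eqref{F-cap-N}, adding $F_s$ defines
an isomorphism $N_s/H_s\cong K'_s/F_s$.
 It takes $H'_s$ to~$L'_s$.
 Consequently,
\begin{equation} \label{L-prime-summand}
 K'_s/F_s=L'_s/F_s\oplus(F_s+U_s)/F_s,
\end{equation}
and $L'_s/F_s$ is not finitely generated.
 On the other hand, the interval $P_s/F_s\cong E_s/L_s$ is finitely
generated, and it is extending by Lemma~\ref{extending-basics}(a).
 Applying Lemma~\ref{closure-lemma} with $P=P_s$, \,$A=F_s$, \,$X=L'_s$,
and $Y=F_s+U_s$, we conclude that $K'_s/L'_s$ is not essential
in $P_s/L'_s$.
\end{proof}

\begin{prop} \label{limit-step}
 Let $\delta>0$ be a limit ordinal, and let $(L^\alpha)_{\alpha<\delta}$
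be compatible families such that $L^\alpha<L^\beta$ for
$\alpha<\beta<\delta$.
 Put $L_s=\sum_{\alpha<\delta}L^\alpha_s$. \par
\textup{(a)} The family $L$ is compatible, one has
$K_s=\sum_{\alpha<\delta}K^\alpha_s$ for all $s\in S$, and $L^\alpha<L$
for all $\alpha<\delta$. \par
\textup{(b)} If $P_s/H_s$ is extending for every $s\in S$, then $L$ is
inessential.
\end{prop}

\begin{proof}
 Part~(a): it is clear from~\eqref{K-and-H} that
$K_s=\sum_\alpha K^\alpha_s$ and $H_s=\sum_\alpha H^\alpha_s$.
 By upper continuity,
$$\textstyle
 L_s\cap N_s=\sum_\alpha(L^\alpha_s\cap N_s)=\sum_\alpha H^\alpha_s=H_s.
$$
 Furthermore, $K^\alpha_s\varsubsetneq K^{\alpha+1}_s\subset K_s$ for
every $\alpha<\delta$.

 Part~(b): the elements $K^\alpha_s$ form a chain in $K_s/N_s$ whose join
is $K_s$ and which does not contain~$K_s$.
 So the interval $L_s/H_s\cong K_s/N_s$ is not finitely generated.
 Now Lemma~\ref{closure-lemma}, applied with $P=P_s$, \,$A=H_s$,
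\,$X=L_s$, and $Y=N_s$, shows that $K_s/L_s$ is not essential
in $P_s/L_s$.
\end{proof}

\section{Finiteness of the Goldie Dimension}

 The following theorem is the main result of this paper.

\begin{thm} \label{lattice-theorem}
 Let $\cL$ be a complete, modular, upper continuous lattice whose
greatest element $M$ is compact.
 Assume that the interval $M/A$ is extending for every $A\in\cL$.
 Then $M$ has finite Goldie dimension and is a finite direct sum of
uniform elements.
\end{thm}

\begin{proof}
 In view of Lemma~\ref{extending-basics}(b), it suffices to prove
the first assertion.
 Suppose that $M$ has infinite Goldie dimension, and choose elements
$P_s$ and $T_s$ as in Proposition~\ref{tree-prop}.
 Write $M=P_s\oplus C_s$.
 For every $A\subset P_s$ we have $P_s\cap(A+C_s)=A$, hence
\begin{equation} \label{quotient-of-summand}
 P_s/A\,\cong\,M/(A\oplus C_s).
\end{equation}
 So all the intervals $P_s/A$ are extending.

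 Let $\kappa$ be an infinite cardinal greater than the cardinality
of~$\cL$.
 By transfinite recursion, we construct inessential compatible families
$L^\alpha$, \,$\alpha<\kappa$, such that $L^\alpha<L^\beta$ for
$\alpha<\beta$.
 The family $L^0$ is provided by Lemma~\ref{initial-family}.
 The family $L^{\alpha+1}$ is obtained from $L^\alpha$ by
Proposition~\ref{successor-step}.
 At the limit ordinals we use Proposition~\ref{limit-step}.
 Now $(K^\alpha_\varnothing)_{\alpha<\kappa}$ is a family of $\kappa$
pairwise distinct elements of $\cL$, a contradiction.
\end{proof}

\begin{cor} \label{module-cor}
 Let $M$ be a finitely generated module over a ring or, more generally,
a finitely generated object of a Grothendieck category.
 Assume that all the quotients of $M$ are extending.
 Then $M$, as well as every quotient of $M$, has finite Goldie dimension
and is a finite direct sum of uniform objects.
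\end{cor}

\begin{proof}
 The assumptions are inherited by the quotients of~$M$.
 Apply Theorem~\ref{lattice-theorem} to their lattices of subobjects.
\end{proof}

\begin{cor} \label{hereditary-cor}
 Let $R$ be a right hereditary ring.
 Then every finitely generated injective right $R$-module is a finite
direct sum of indecomposable modules.
 Consequently, every right $R$-module with a finitely generated injective
hull has finite Goldie dimension.
\end{cor}

\begin{proof}
 The quotients of an injective right $R$-module are injective, hence
extending.
\end{proof}

\begin{rem}
 The assumption of Corollary~\ref{module-cor} does not pass to cyclic
submodules, even in the setting of Corollary~\ref{hereditary-cor}.
 Consider the representations of the quiver
$1\longleftarrow2\longrightarrow3$ over a field.
 The indecomposable projective representation corresponding to
the vertex~$2$ is cyclic and has a socle of length two, so it is not
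extending.
 Its injective hull is finite-dimensional, and all the quotients of this
hull are injective.
\end{rem}

\section{Quotients by Pure Submodules}

 The proof of Theorem~\ref{lattice-theorem} uses only rather special
quotients of~$M$.
 In this section we check that, in the case of modules, all of them are
quotients by pure submodules.

 For the application in the next section, we allow modules over a small
preadditive category~$\sA$, that is, additive functors from $\sA$ to
abelian groups.
 Modules over a ring are a particular case.
 A submodule $A\subset B$ is \emph{pure} if the map
$\Hom(G,B)\rarrow\Hom(G,B/A)$ is surjective for every finitely presented
module~$G$.
 We use the following standard properties, which follow directly from
the definition.
 In the last three of them, $A\subset B\subset C$ are modules.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item Direct summands are pure, directed unions of pure submodules are
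pure, and direct sums of pure embeddings are pure.
\item If $A$ is pure in $B$ and $B$ is pure in $C$, then $A$ is pure
in~$C$.
\item If $B$ is pure in $C$, then $B/A$ is pure in $C/A$.
\item If $A$ is pure in $C$ and $B/A$ is pure in $C/A$, then $B$ is pure
in~$C$.
\end{enumerate}

\begin{thm} \label{pure-theorem}
 Let $M$ be a finitely generated module over a ring or over a small
preadditive category.
 Assume that $M/A$ is extending for every pure submodule $A\subset M$.
 Then $M$ has finite Goldie dimension and is a finite direct sum of
uniform modules.
\end{thm}

\begin{proof}
 The module $M$ itself is extending.
 Suppose that it has infinite Goldie dimension.
 Choose $P_s$ and $T_s$ as in Proposition~\ref{tree-prop}, and keep
the notation of Section~\ref{families-secn}.
 By Proposition~\ref{tree-prop}\,(2) and property~(i), the submodule
$N_s$ is pure in~$P_s$.

 Let us call a compatible family $L$ \emph{pure} if both $L_s$ and $K_s$
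are pure in $P_s$ for all $s\in S$.
 In this case $H_s=\bigoplus_nK_{sn}$ is pure in $N_s$ by~(i), hence
in $P_s$ by~(ii).
 If $A$ is pure in $P_s$, then $A\oplus C_s$ is pure in
$M=P_s\oplus C_s$.
 So it follows from~\eqref{quotient-of-summand} that the modules
$P_s/L_s$ and $P_s/H_s$ are extending for any pure compatible family~$L$.
 These are exactly the extending properties required in
Propositions~\ref{successor-step} and~\ref{limit-step}(b).
 Therefore, the recursion from the proof of
Theorem~\ref{lattice-theorem} can be carried out, and leads to the same
contradiction, once we know that it only produces pure families.

 The family $L^0$ is pure, since $K^0_s=N_s$ and
$L^0_s=\bigoplus_nN_{sn}$.
 In Proposition~\ref{limit-step}(a), the modules $L_s$ and $K_s$ are
the directed unions of the modules $L^\alpha_s$ and $K^\alpha_s$.
 So the family $L$ is pure whenever all the families $L^\alpha$ are.

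 Finally, let $L$ be a pure inessential compatible family, and let $L'$
be the family constructed in the proof of
Proposition~\ref{successor-step}.
 By~\eqref{E-F} and~\eqref{E-K-prime}, the submodules
$F_s/L_s\subset P_s/L_s$ and $K'_s/K_s\subset P_s/K_s$ are direct
summands.
 Hence $F_s$ and $K'_s$ are pure in $P_s$ by~(iv).
 By~\eqref{L-prime-summand}, the module $L'_s/F_s$ is a direct summand of
$K'_s/F_s$, and the latter is pure in $P_s/F_s$ by~(iii).
 Using~(ii) and~(iv), we conclude that $L'_s$ is pure in~$P_s$.
 Thus the family $L'$ is pure.

 So $M$ has finite Goldie dimension, and it remains to apply
Lemma~\ref{extending-basics}(b).
\end{proof}

\section{Completely Pure-Injective Modules}

 Let $R$ be a ring.
 An $R$-module is \emph{pure-injective} if it is injective with respect
to pure embeddings.
 Recall that an $R$-module $M$ is \emph{completely pure-injective} if
$M/A$ is pure-injective for every pure submodule $A\subset M$.

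 Denote by $\sD$ the category of additive functors from (a small skeleton
of) the category of finitely presented left $R$-modules to abelian groups.
 An object $X\in\sD$ is \emph{fp-injective} if $\Ext^1_\sD(G,X)=0$ for
all finitely presented $G\in\sD$.
 For a right $R$-module $M$, put $\Phi(M)=M\otimes_R{-}\in\sD$.
 We need the following facts, which go back to Gruson and
Jensen~\cite{GJ}; see~\cite[Section~12.1]{Pr} for an exposition.
\begin{enumerate}
\item The functor $\Phi$ is fully faithful and right exact.
\item A morphism $f$ of right $R$-modules is a pure embedding if and only
if $\Phi(f)$ is a monomorphism.
\item The fp-injective objects of $\sD$ are, up to isomorphism,
the functors $\Phi(M)$.
\item The object $\Phi(M)$ is injective if and only if the module $M$ is
pure-injective.
\end{enumerate}

\begin{thm} \label{pure-injective-theorem}
 Let $M$ be a finitely generated completely pure-injective right
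$R$-module.
 Then $M$ is a finite direct sum of modules with local endomorphism rings.
 Equivalently, the ring $\End_R(M)$ is semiperfect.
\end{thm}

\begin{proof}
 An epimorphism $R^n\rarrow M$ presents $\Phi(M)$ as a quotient of
the representable functor $\Phi(R^n)\cong\Hom_R(R^n,{-})$.
 So $\Phi(M)$ is a finitely generated object of~$\sD$.

 Let $X$ be a pure subobject of $\Phi(M)$.
 For any finitely presented $G\in\sD$, purity and the long exact sequence
show that the map $\Ext^1_\sD(G,X)\rarrow\Ext^1_\sD(G,\Phi(M))=0$ is
injective.
 Hence $X$ is fp-injective.
 By (1)--(3), there is a pure submodule $A\subset M$ such that
the inclusion $X\rarrow\Phi(M)$ is isomorphic to $\Phi(A)\rarrow\Phi(M)$.
 So $\Phi(M)/X\cong\Phi(M/A)$.
 This object is injective by~(4), and therefore extending.

 By Theorem~\ref{pure-theorem}, the injective object $\Phi(M)$ is
a finite direct sum of uniform objects.
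 A uniform injective object has a local endomorphism ring.
 Thus the ring $\End_R(M)\cong\End_\sD(\Phi(M))$ is semiperfect.
\end{proof}

\begin{cor}
 Over a ring of right pure global dimension at most\/~$1$, every finitely
generated pure-injective right module has a semiperfect endomorphism ring.
\end{cor}

\begin{proof}
 Let $\Pext$ denote the Ext functor of the pure exact structure.
 If $M$ is pure-injective and $A\subset M$ is pure, then for every
module $B$ there is an exact sequence
$$
 0=\Pext^1_R(B,M)\rarrow\Pext^1_R(B,M/A)\rarrow\Pext^2_R(B,A)=0.
$$
 So $M$ is completely pure-injective, and
Theorem~\ref{pure-injective-theorem} applies when $M$ is finitely
generated.
\end{proof}

\section{A Countably Generated Counterexample} \label{example-secn}

 In view of Corollary~\ref{module-cor} and the result of~\cite{DGL} on
countably presented injective modules, one might expect a countably
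generated module with extending quotients to be a (possibly infinite)
direct sum of uniform modules.
 This is not the case.

\begin{prop}
 For every field $k$, there exist a $k$-algebra $R$ and a countably
generated $R$-module $M$ such that all the quotients of $M$ are
quasi-injective (hence extending), but $M$ is not a direct sum of
indecomposable modules.
\end{prop}

\begin{proof}
 Let $M_0$ be an infinite-dimensional $k$-vector space.
 Given a vector space $M_n$, denote by $X_n$ its underlying set, and let
$M_{n+1}=M_n^{X_n}$ be the vector space of all maps $X_n\rarrow M_n$.
 Let $Q$ be the quiver with the vertices $n\ge0$ and one arrow
$n+1\rarrow n$ for every $x\in X_n$.
 The spaces $M_n$ form a representation $M$ of $Q$ in which
the arrow~$x$ acts by the evaluation $f\longmapsto f(x)$.

 Let $R$ be the path algebra of $Q$ with a unit adjoined, with
the multiplication chosen so that representations of $Q$ are right
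modules.
 The functor $W\longmapsto\bigoplus_nW_n$ identifies the category of
representations $\Rep(Q)$ with a full subcategory of the category of
$R$-modules, closed under submodules and quotients.
 So injective objects of $\Rep(Q)$ are quasi-injective $R$-modules.

 We claim that a representation $W$ is injective in $\Rep(Q)$ whenever
all the maps
$$
 p_n\colon W_{n+1}\rarrow W_n^{X_n}, \qquad w\longmapsto(wx)_{x\in X_n},
$$
are surjective.
 Let $A\subset B$ be representations and $\phi\colon A\rarrow W$ be
a morphism.
 Extend $\phi_0$ to a linear map $\psi_0\colon B_0\rarrow W_0$.
 Suppose that an extension $\psi_n\colon B_n\rarrow W_n$ of $\phi_n$ has
been chosen, and define $\theta\colon B_{n+1}\rarrow W_n^{X_n}$ by
$\theta(b)=(\psi_n(bx))_{x\in X_n}$.
 The restriction of $\theta$ to $A_{n+1}$ equals $p_n\phi_{n+1}$.
 Lifting $\theta$ along $p_n$ on a vector space complement of $A_{n+1}$
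in $B_{n+1}$, we obtain an extension $\psi_{n+1}$ of $\phi_{n+1}$ such
that $p_n\psi_{n+1}=\theta$.
 The maps $\psi_n$ form a morphism $B\rarrow W$ extending~$\phi$, which
proves the claim.

 For $W=M$ the maps $p_n$ are bijective.
 Products of surjective linear maps are surjective, so the maps $p_n$ are
surjective for every quotient $W$ of~$M$.
 Hence all the quotients of $M$ are quasi-injective.

 Let $u_n\in M_{n+1}$ be the identity map $X_n\rarrow M_n$.
 Then $u_nx=x$ for all $x\in X_n$, so $M_n\subset u_nR$.
 Thus the elements $u_n$, \,$n\ge0$, generate~$M$.
 Every vector subspace of $M_0$ is a submodule, so the cyclic submodule
$u_0R\supset M_0$ has infinite Goldie dimension.
 If $M$ were a direct sum of indecomposable modules, then these would be
extending by Lemma~\ref{extending-basics}(a), hence uniform.
 The module $u_0R$ would be contained in a finite direct sum of uniform
modules, and so it would have finite Goldie dimension.
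 This contradiction finishes the proof.
\end{proof}

\end{document}
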